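# Surface Order in Random Transverse Ising Chains and Ladders

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the surface magnetization $m_s$ of random transverse-field Ising chains and ladders by analytical methods. For the nearest-neighbor chain we turn the correspondence between $m_s$ and the survival probability of a walk into a two-sided inequality. The average of $m_s$ lies between $Q_L$ and $\sqrt\pi\,Q_L$, where $Q_L$ is given by Spitzer's formula with the absorbing wall replaced by a Fermi function. This holds for every disorder distribution and every length, at and away from criticality, and both constants are optimal. We then treat ferromagnetic ladders and finite-range chains, for which no free-fermion solution is available. Under an explicit condition on the disorder, met by the uniform distribution at every width, we prove that the surface transition is continuous and that $x_s\ge 1/2$. For a class of control parameters we also obtain $\beta_s\ge1$. The chain saturates both bounds. The opposite inequalities for the non-integrable models remain open.

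## I. Introduction

Quenched disorder has a drastic effect on the quantum phase transition of low-dimensional Ising magnets. Averages are controlled by rare samples, and the critical exponents differ from those of the pure system. The best understood example is the chain

$$
H=-\sum_l J_l\,\sigma^x_l\sigma^x_{l+1}-\sum_l h_l\,\sigma^z_l , \tag{1.1}
$$

which is the Hamiltonian limit of the McCoy–Wu model [1] and was analyzed by Fisher with the renormalization group [2]. Its simplest order parameter is the magnetization $m_s(L)$ of a free end when the opposite end is fixed.

Iglói and Rieger [3] related this quantity to the survival probability of a random walk at an absorbing wall,

$$
[m_s(L)]_{\rm av}\sim P_{\rm surv}(L). \tag{1.2}
$$

From this they obtained the finite-size, correlation-length and surface order exponents

$$
x_s=\tfrac12,\qquad \nu=2,\qquad \beta_s=1 . \tag{1.3}
$$

Their derivation applies to a binary distribution in the limit of infinitely strong disorder. The passage to finite disorder uses a monotonicity property stated without proof, and other distributions are treated by scaling arguments.

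Dhar and Young [4] later found the limiting distributions, and Monthus [5] solved the Brownian continuum version exactly. Rigorous large-$L$ asymptotics for the underlying sums are known from branching processes in random environment [6]. These concern a fixed distribution, require assumptions on its tails, and contain constants that depend on it. For Lévy processes, Patie and Savov [7] computed the Mellin transform of the corresponding exponential functional. Palmowski, Sariev and Savov [8] showed that its moment of order $-1/2$ is the same for all symmetric processes. These two works are the closest to our Sec. III.

All of this relies on Peschel's closed formula for $m_s$ [9], which is lost when the chain is widened to a ladder or given further-neighbor couplings. Numerical renormalization indicates that ladders remain in the universality class of the chain [10,11]. We are not aware of a proof of any part of (1.3) for such models.

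The present paper contains two results. The first is an exact form of (1.2). For every distribution and every $L$,

$$
Q_L\le [m_s(L)]_{\rm av}\le\sqrt\pi\,Q_L, \tag{1.4}
$$

where

$$
\sum_{L\ge0}Q_Lz^L=\exp\sum_{n\ge1}\frac{z^n}{n}\,r_n,\qquad
r_n=\left[\frac1{1+\prod_{j=1}^n h_j/J_j}\right]_{\rm av}. \tag{1.5}
$$

No moment or symmetry condition is needed. The formula covers the whole range from the pure chain to infinite disorder.

The second result concerns non-integrable models. Under the conditions of Sec. IV, at the critical point and throughout the disordered phase,

$$
\Pr\{m_s(L)\ge t\}\le C(t)\sqrt{(1+\kappa_L)/L}. \tag{1.6}
$$

Here $\kappa_L$ is bounded when the fields and couplings stay away from zero and infinity. It is $O(\ln L)$ for the uniform distribution, in which $J$ is uniform on $[0,1]$ and $h$ on $[0,h_0]$. Nothing is expanded in the additional couplings.

Section II defines the models and states two correlation inequalities. The chain is treated in Sec. III and the non-integrable models in Sec. IV. Section V discusses the results and their limits, and the inequalities are proved in the Appendix.

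## II. Surface magnetization and correlation inequalities

### A. The nearest-neighbor chain

We take $L$ dynamical spins and fix spin $L+1$ at $\sigma^x=1$. The pairs $(h_l,J_l)$ are positive, independent and identically distributed. Peschel's formula [9] reads

$$
m_s(L)=\Big(\sum_{l=0}^{L}X_l^2\Big)^{-1/2},\qquad X_l=\prod_{j=1}^l\frac{h_j}{J_j},\qquad X_0=1. \tag{2.1}
$$

### B. Ladders and finite-range chains

More generally, we group the spins into cells $k=1,2,\dots$ of $w$ spins each and take

$$
H=-\sum_{i<j}J_{ij}\,\sigma^x_i\sigma^x_j-\sum_i h_i\,\sigma^z_i . \tag{2.2}
$$

The fields are positive. The couplings are non-negative and connect only spins of the same or adjacent cells. The fields of cell $k$, its internal couplings and its couplings to cell $k+1$ form a variable $\omega_k$. The $\omega_k$ are independent and identically distributed, and the components of one $\omega_k$ may have any joint law. This includes ladders of width $w$ and chains of interaction range $w$.

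The system $(k,l)$ consists of the cells $k,\dots,l$, with the cells to the left deleted and cell $l+1$ fixed at $\sigma^x=1$. It depends only on $\omega_k,\dots,\omega_l$, and its ground state is unique by the Perron–Frobenius theorem. Let $m_i(k,l)$ be the ground-state value of $\sigma_i^x$. We mark a spin $o_k$ at the same position in every cell and put

$$
Y(k,l)=m_{o_k}(k,l)^{-2},\qquad Z(k,l)=\max_{i\in{\rm cell}\ k}m_i(k,l)^{-2}. \tag{2.3}
$$

Thus $1\le Y\le Z$, and we set $Y=Z=1$ for $l=k-1$. The surface magnetization is $m_s(L)=Y(1,L)^{-1/2}$.

By Griffiths' inequalities, deleting spins lowers all magnetizations, and $Y$ and $Z$ are non-decreasing in $l$. We speak of *surface order* if $[m_s(\infty)]_{\rm av}>0$.

### C. Two inequalities

Let $b_i\ge0$ be the longitudinal field exerted on spin $i$ by the fixed spins, and let $m_j^{(i)}$ be the magnetizations after spin $i$ is deleted. The first inequality is

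$$
m_i^{-2}\le 1+\frac{h_i^2}{\big(b_i+\sum_jJ_{ij}m_j^{(i)}\big)^2}. \tag{2.4}
$$

With an equality sign this is the recursion behind (2.1). It has been used as an approximation on other lattices [12,13].

We apply (2.4) repeatedly along a self-avoiding path $i_1,\dots,i_{n+1}$, keeping one neighbor at each step. With $\Pi_p=\prod_{j\le p}h_{i_j}/J_{i_ji_{j+1}}$ and $\Pi_0=1$ this gives

$$
m_{i_1}^{-2}\le\sum_{p=0}^{n-1}\Pi_p^2+\Pi_n^2\,(m'_{i_{n+1}})^{-2}. \tag{2.5}
$$

The prime refers to the system without $i_1,\dots,i_n$, and $m'=1$ for a fixed spin.

The second inequality allows a sample to be cut anywhere:

$$
Z(k,L)\le Z(k,l)\,Z(l+1,L). \tag{2.6}
$$

## III. The chain and a walk with a soft wall

### A. A weighted sum

We first insert random weights into (2.1). Let $e_0,e_1,\dots$ be independent exponential variables of mean one, independent of the disorder. We write $\mathbb E$ for the average over both and define

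$$
W_L=\sum_{l=0}^Le_lX_l^2,\qquad A_L(u)=\frac{\mathbb E\,W_L^u}{\Gamma(1+u)},\qquad
r_n(u)=\left[\frac{1-X_n^{2+2u}}{1-X_n^2}\right]_{\rm av}. \tag{3.1}
$$

The last fraction is defined by continuity at $X_n=1$. We show that for $-1<u<0$

$$
\sum_{L\ge0}A_L(u)z^L=\exp\sum_{n\ge1}\frac{z^n}{n}\,r_n(u). \tag{3.2}
$$

Since $W_L$ is an exponential functional of a compound Poisson process, this is a discrete form of the factorization in Ref. [7]. We give an elementary proof.

Suppose first that $\ln(h/J)$ is bounded. For an integer $u=k\ge0$, the multinomial theorem and $\mathbb E\,e_l^j=j!$ give

$$
A_L(k)=\sum_{0\le l_1\le\dots\le l_k\le L}\big[X_{l_1}^2\cdots X_{l_k}^2\big]_{\rm av}.
$$

With $\phi_j=[(h/J)^{2j}]_{\rm av}$, each term equals $\phi_k^{l_1}\phi_{k-1}^{l_2-l_1}\cdots\phi_0^{L-l_k}$. Hence

$$
\sum_LA_L(k)z^L=\prod_{j=0}^k\frac1{1-z\phi_j}.
$$

This is (3.2) at $u=k$, because $\sum_{j=0}^k\phi_j^n=r_n(k)$.

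Equation (3.2) is equivalent to the vanishing, for every $L$, of

$$
f_L(u)=LA_L(u)-\sum_{n=1}^Lr_n(u)A_{L-n}(u).
$$

The sum $\sum_{l\le L}e_l$ is gamma distributed and independent of the fractions $d_l=e_l/\sum_{j\le L} e_j$. Therefore

$$
A_L(u)=\frac{(u+1)\cdots(u+L)}{L!}\,\mathbb E\Big(\sum_ld_lX_l^2\Big)^u,\qquad
r_n(u)=(1+u)\int_0^1\big[(1-t+tX_n^2)^u\big]_{\rm av}\,dt. \tag{3.3}
$$

The quantities raised to the power $u$ lie in a compact subset of $(0,\infty)$. So $f_L$ is entire, of exponential type, and polynomially bounded on the imaginary axis. It vanishes at $u=0,1,2,\dots$, and by Carlson's theorem it vanishes identically.

For a general distribution we truncate $\ln(h/J)$ and remove the cutoff. For $-1<u<0$ dominated convergence applies, since $W_L^u\le e_0^u$ and the fraction in $r_n(u)$ lies in $(0,1]$. This proves (3.2).

### B. Removal of the weights

For a given sample put $p_l=m_s^2X_l^2$. Then $\sum_lp_l=1$ and $W_L=m_s^{-2}\sum_le_lp_l$. For $0<\alpha<1$ the average over the weights alone is

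$$
\mathbb E_e\,W_L^{-\alpha}=m_s^{2\alpha}\,\frac1{\Gamma(\alpha)}\int_0^\infty\frac{t^{\alpha-1}\,dt}{\prod_l(1+tp_l)}.
$$

Let $N\ge1$ be a number such that $p_l\le1/N$ for all $l$ and all samples. The choice $N=1$ is always allowed. Concavity of the logarithm gives

$$
\Big(1+\frac tN\Big)^N\le\prod_{l=0}^L(1+tp_l)\le\Big(1+\frac t{L+1}\Big)^{L+1}.
$$

Carrying out the integrals, we find in every sample

$$
g_\alpha(L+1)\le\frac{\mathbb E_e\,W_L^{-\alpha}}{m_s^{2\alpha}}\le g_\alpha(N),\qquad
g_\alpha(N)=\frac{N^\alpha\,\Gamma(N-\alpha)}{\Gamma(N)}. \tag{3.4}
$$

The function $g_\alpha(N)$ decreases from $\Gamma(1-\alpha)$ at $N=1$ and behaves as $1+O(1/N)$ for large $N$. Averaging over the disorder gives the result for the chain:

$$
\boxed{\ \frac{\Gamma(1-\alpha)}{g_\alpha(N)}\,A_L(-\alpha)\le[m_s(L)^{2\alpha}]_{\rm av}\le\frac{\Gamma(1-\alpha)}{g_\alpha(L+1)}\,A_L(-\alpha)\ } \tag{3.5}
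$$

Here $A_L$ is given explicitly by (3.2). At $\alpha=1/2$ we have $r_n(-1/2)=[(1+X_n)^{-1}]_{\rm av}=r_n$, so $A_L(-1/2)=Q_L$. Taking $N=1$ proves (1.4).

If $(1+X_n)^{-1}$ is replaced by the indicator of $X_n<1$, then (1.5) becomes the Sparre Andersen–Spitzer formula [14] for the probability that $X_1,\dots,X_L<1$. The quantum chain thus sees a wall smoothed into a Fermi function.

### C. Critical and off-critical properties

*Self-dual disorder.* If $\ln(h/J)$ is symmetrically distributed, then $r_n=1/2$ and $Q_L=4^{-L}\binom{2L}{L}$. Equation (3.5) becomes

$$
4^{-L}\binom{2L}{L}\le[m_s(L)]_{\rm av}\le\frac1{\sqrt{L+1}}. \tag{3.6}
$$

The upper bound is attained by the pure critical chain. For the lower bound, multiply a continuously distributed $\ln(h/J)$ by a large factor. Then $m_s$ tends to the indicator of survival, whose average is the left side of (3.6). The ratio of the two sides tends to $\sqrt\pi$, so neither constant in (1.4) can be improved.

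Thus $x_s=1/2$ for every self-dual distribution, with an amplitude between $1/\sqrt\pi\approx0.564$ and $1$. This supplies the comparison for which Ref. [3] invoked monotonicity. The amplitude $0.643$ found there lies in this interval.

*Weak disorder.* If $|\ln(h/J)|\le\eta\le1$, then $X_l^{-2}\sum_jX_j^2\ge\sum_{j=0}^Le^{-2\eta j}$, and we may take this sum as $N$. The two sides of (3.5) then merge:

$$
[m_s(L)]_{\rm av}=\sqrt\pi\,Q_L\,\{1+O(\eta+1/L)\}. \tag{3.7}
$$

The error is uniform, so the formula is asymptotically exact along the entire crossover from pure to random behavior.

*Spontaneous magnetization.* The sequence $Q_L$ decreases, since $W_L$ increases. Multiplying (1.5) by $1-z$ and letting $z\to1$ gives

$$
Q_\infty\le[m_s(\infty)]_{\rm av}\le\sqrt\pi\,Q_\infty,\qquad
Q_\infty=\exp\Big\{-\sum_{n\ge1}\frac1n\Big[\frac{X_n}{1+X_n}\Big]_{\rm av}\Big\}. \tag{3.8}
$$

*Exponents.* The known values (1.3) are recovered in a few lines. Let $\ln(J/h)$ have mean $\mu$, variance $\sigma^2$ bounded away from zero, and a bounded third absolute moment. We can write $r_n=\Pr\{\zeta>\ln X_n\}$ with an independent logistic variable $\zeta$. The Berry–Esseen theorem then gives

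$$
r_n=\Phi(\mu\sqrt n/\sigma)+O(n^{-1/2}),
$$

where $\Phi$ is the normal distribution function.

At $\mu=0$ the series $\sum_n(r_n-\frac12)/n$ converges, and the Tauberian theorem for monotone sequences gives $Q_L\propto L^{-1/2}$. For small $\mu>0$ the sum in (3.8) is $\ln(\sigma/\mu)+O(1)$, so $\beta_s=1$.

For $\mu<0$ the two series in (1.5) have the same radius of convergence, and $r_n$ is within a factor 2 of $[\min(1,X_n^{-1})]_{\rm av}$. If exponential moments exist, Cramér's theorem gives the decay length

$$
\xi^{-1}=-\ln\min_{0\le\theta\le1}[(J/h)^\theta]_{\rm av}\simeq\frac{\mu^2}{2\sigma^2},
$$

so $\nu=2$.

## IV. Non-integrable models

For the Hamiltonian (2.2) no walk represents $m_s$ exactly. However, (2.5) and (2.6) bound $\ln Z$ by a walk with independent steps. We show that if too many samples keep their surface order up to length $L$, this walk has a drift that orders the infinite system.

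Fix a self-avoiding path from $o_k$ to $o_{k+1}$ whose other sites lie in cell $k$, the same in every cell. We call it the *backbone*, and let $R_k$ be the product of $J/h$ along it, each site being paired with its outgoing bond. For a ladder the backbone can be one leg, and then $R=J/h$. We assume:

1. $[R^a]_{\rm av}>1$ for some $a>0$, the value $+\infty$ being allowed.
2. With positive probability, every spin of cell $k$ is joined to $o_{k+1}$ by a path of non-zero bonds whose other sites lie in cell $k$.

If the backbone alone is paramagnetic, with Griffiths exponent $z$ defined by $[R^{1/z}]_{\rm av}=1$, the first condition means $a>1/z$. It holds for some $a$ whenever $\Pr\{R>1\}>0$. We also define

$$
\kappa_L=\Big[\max_{1\le k\le L}\ln Z(k,k)\Big]_{\rm av}, \tag{4.1}
$$

which we take to be finite. Below, $C$ and $c$ denote positive constants independent of $L$, $K$ and $t$.

### A. Amplifying blocks

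By condition 2 and (2.5), there are $C_0\ge1$ and $\rho_0>0$ such that with probability $\rho_0$ a cell is *good*, in the sense that $\omega_k$ guarantees

$$
Z(k,L)\le C_0\,Y(k+1,L)\qquad\text{for all }L\ge k. \tag{4.2}
$$

Applying (2.5) to the backbone of $n$ consecutive cells gives

$$
Y(k,L)\le U+(R_k\cdots R_{k+n-1})^{-2}\,Y(k+n,L), \tag{4.3}
$$

where $U$ depends only on these cells.

Let $E$ be the single-cell event that $|\ln R|\le b$ and $U\le b$. By condition 1 we can choose $b$ so that $\varphi=[R^a\mathbf 1_E]_{\rm av}>1$. If $n_0$ consecutive cells all lie in $E$, then $\sum\ln R$ falls into one of at most $2bn_0+2$ intervals $[j,j+1)$ with integer $j$. For one of these intervals, the probability $\rho$ of the joint event satisfies

$$
\rho\,e^{a(j+1)}\ge\frac{\varphi^{n_0}}{2bn_0+2}.
$$

For large $n_0$ this gives $\rho\ge2e^{-aj}$, which forces $j\ge1$. Put $\Lambda=e^j$. We have found a *basic block* of $n_0$ cells, of probability $\rho\ge2\Lambda^{-a}$, on which $\prod R\ge\Lambda>1$ and $U$ is at most a constant $U_0$.

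Given $K\ge1$, let $n$ be the smallest integer with $\Lambda^{2n}\ge eC_0K$. An *amplifier* is a good cell followed by $n$ basic blocks. Its length $\ell$ and probability $\rho_K$ obey

$$
\ell\le C\ln(eK),\qquad \rho_K\ge cK^{-a/2}.
$$

If an amplifier starts at $k$, then (4.2) and (4.3) give, for $L\ge k+\ell-1$,

$$
Z(k,L)\le C_1+\frac{Z(k+\ell,L)}{eK},\qquad C_1=\frac{C_0U_0}{1-\Lambda^{-2}}. \tag{4.4}
$$

### B. A criterion for surface order

Put $K'=(C_1+1)K$ and fix $L\ge\ell$. We read the cells from left to right. If $Z(1,l)>K'$ for some $l\le L$, we stop at the first such $l=T$ and call the run a *failure*. Otherwise we stop at $T=L$ and call it a *success*. We claim that in both cases

$$
Z(1,L')\le2C_1K'+B\,Z(T+1,L')\qquad\text{for all }L'\ge T, \tag{4.5}
$$

with a factor $B$ determined by $\omega_1,\dots,\omega_T$.

After a failure, two applications of (2.6) give (4.5) with $B=K'Z(T,T)$.

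After a success, divide the first $\ell\lfloor L/\ell\rfloor$ cells into slots of length $\ell$. Call a slot starting at $k$ *active* if it is an amplifier and $Z(k+\ell,L)\le K$. Let $k_1<\dots<k_M$ be the starting points of the active slots, and put $k_{M+1}=L+1$. By monotonicity,

$$
Z(1,k_1-1)\le K',\qquad Z(k_i+\ell,k_{i+1}-1)\le K.
$$

Equations (2.6) and (4.4) then yield

$$
Z(1,L')\le K'Z(k_1,L'),\qquad Z(k_i,L')\le C_1+e^{-1}Z(k_{i+1},L').
$$

Iterating gives (4.5) with $B=K'e^{-M}$.

Now start a new run at cell $T+1$, and continue in the same way. Since $T$ is a stopping time, the factors $B_1,B_2,\dots$ are independent and identically distributed. After $n$ runs,

$$
Z(1,T_1+\dots+T_n)\le2C_1K'\sum_{j=0}^{n-1}B_1\cdots B_j+B_1\cdots B_n .
$$

If $[\ln B]_{\rm av}<0$, the law of large numbers shows that the right side stays bounded almost surely, and there is surface order. Without surface order we must therefore have $[\ln B]_{\rm av}\ge0$, which implies

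$$
[M\,\mathbf 1_{\rm success}]_{\rm av}\le\ln K'+\kappa_L. \tag{4.6}
$$

It remains to bound the left side from below. Let $p_K(L)=\Pr\{Z(1,L)\le K\}$, which is non-increasing in $L$. For a slot starting at $k$, consider the three events

- $Z(1,k-1)\le K$,
- the slot is an amplifier,
- $Z(k+\ell,L)\le K$.

They involve disjoint sets of cells, so they occur together with probability at least $\rho_Kp_K(L)^2$. In that case the slot is active. The run is also a success, since $Z(1,L)\le K(C_1+e^{-1})\le K'$ by (2.6) and (4.4). Summing over the slots gives

$$
\lfloor L/\ell\rfloor\,\rho_K\,p_K(L)^2\le\ln K'+\kappa_L. \tag{4.7}
$$

A violation of (4.7) at a single length proves surface order. The square on the left is the origin of the exponent $1/2$.

Finally, place one extra cell in front of the sample. If it is good and $m_s(L)\ge t$, then (4.2) gives $Z(0,L)\le C_0/t^2$. Hence $\rho_0\Pr\{m_s(L)\ge t\}\le p_K(L)$ with $K=C_0/t^2$.

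Inserting the bounds on $\ell$ and $\rho_K$, we reach the second result. **Under conditions 1 and 2, and in the absence of surface order,**

$$
\boxed{\ \Pr\{m_s(L)\ge t\}\le C\,t^{-a/2}\ln(e/t)\,\sqrt{\frac{1+\kappa_L}{L}}\ } \tag{4.8}
$$

**for all $L\ge1$ and $0<t\le1$.** For $L<\ell$ the bound is trivial once $C$ is large enough. Integration over $t$ gives

$$
[m_s(L)^q]_{\rm av}\le C_q\sqrt{\frac{1+\kappa_L}{L}}\qquad\text{for every }q>a/2. \tag{4.9}
$$

### C. The critical point

Let all fields be proportional to a parameter $h_0$, and let $h_c$ be the value above which surface order is absent. Suppose that the two conditions hold at $h_c$.

The good cells and basic blocks chosen at $h_c$ can also be used for slightly larger $h_0$. The constants $C_0$, $U_0$ and $\Lambda$ change continuously, and the spare factor 2 in $\rho\ge2\Lambda^{-a}$ preserves $\rho\ge\Lambda^{-a}$, which is all we used. So $C_q$ stays bounded as $h_0\downarrow h_c$.

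At finite $L$ both $[m_s(L)^q]_{\rm av}$ and $\kappa_L$ are continuous in $h_0$. Hence (4.9) holds at $h_c$ itself. The same limit can be taken when the control parameter is a probability weight, such as the concentration of strong bonds.

Finiteness of $\kappa_1$ implies $\kappa_L=o(L)$, so $m_s(\infty)=0$ at $h_c$. Since $m_s(\infty)\le m_s(L)$ for every $L$, it follows that $[m_s(\infty)]_{\rm av}\to0$ as $h_0\uparrow h_c$. The surface transition is therefore continuous.

As an example, take a ladder of any width with the uniform distribution. Here $[R]_{\rm av}=\infty$, so $a=1$ is allowed for every $h_0$. By (2.5), $\ln Z(k,k)$ has an exponential tail, so $\kappa_L=O(\ln L)$. We obtain

$$
[m_s(L)]_{\rm av}\le C\sqrt{\frac{\ln L}{L}}\qquad(L\ge2,\ h_0\ge h_c), \tag{4.10}
$$

that is, $x_s\ge1/2$. The same conclusion holds when any further ferromagnetic couplings allowed in Sec. II B are added.

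### D. The ordered phase

We pass to the ordered side by a change of measure, in the spirit of Chayes *et al.* [15]. Let $\Pr_0$ be a cell distribution for which (4.8) holds with bounded $\kappa_L$. Let $\Pr_\delta$ be another one, with relative entropy $D\le C\delta^2$ per cell with respect to $\Pr_0$. This is the case, for example, when $\delta$ shifts the concentration in a binary distribution.

Fix $t$ and write $v_\delta(l)=\Pr_\delta\{m_s(l)\ge t\}$. By (4.8), $v_0(l)\le\gamma/\sqrt l$ with $\gamma=Ct^{-a/2}\ln(e/t)$.

Read at most $l$ cells, stopping as soon as $m_s$ drops below $t$. The relative entropy of what has been read equals $D$ times the mean number of cells read, namely $D\sum_{j<l}v_\delta(j)$. It is at least the relative entropy of the indicator of $m_s(l)\ge t$. The latter is at least

$$
v_\delta\ln(v_\delta/v_0)+v_0-v_\delta ,
$$

and this is at least $v_\delta$ when $v_\delta\ge e^2v_0$. Consequently

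$$
v_\delta(l)\le\frac{e^2\gamma}{\sqrt l}+D\sum_{j=0}^{l-1}v_\delta(j). \tag{4.11}
$$

Choose $L=\lfloor1/(2D)\rfloor$ and put $S=\sum_{j<L}v_\delta(j)$. Summing (4.11) gives $S\le1+2e^2\gamma\sqrt L+S/2$. Substituting the resulting bound on $S$ back into (4.11),

$$
v_\delta(\infty)\le v_\delta(L)\le\frac{1+3e^2\gamma}{\sqrt L}.
$$

Integration over $t$ yields, for small $\delta$,

$$
[m_s(\infty)^q]_{\rm av}\le C_q\,|\delta|\qquad(q>a/2). \tag{4.12}
$$

For $a<2$ this means $\beta_s\ge1$, which rules out the value $\beta_s=1/2$ of the pure Ising universality class.

## V. Discussion

For the nearest-neighbor chain, the relation between surface order and surviving walks holds in a much stronger form than a scaling law. Equation (1.4) determines the average surface magnetization within a factor $\sqrt\pi$ from the distributions of the products $X_n$ alone. The two optimal constants correspond to infinitely strong and to vanishing disorder.

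For ladders and finite-range chains we have proved that rare ordered samples cannot be more frequent than surviving walks, up to the factor $\sqrt{1+\kappa_L}$. The argument uses neither free fermions, nor self-duality, nor knowledge of the critical field. The resulting bounds $x_s\ge1/2$ and $\beta_s\ge1$ are optimal within this class, since the chain attains them.

We have not proved full universality for the non-integrable models. That would require a matching lower bound on $m_s$ at criticality, which our inequalities do not give. The bound on the first moment needs $a<2$; for larger $a$ we control only the fraction of ordered samples and the higher moments. Very weak disorder on a strongly coupled ladder can violate condition 1 altogether. Finally, (4.12) does not cover a rescaling of the uniform distribution, whose relative entropy is not quadratic in $\delta$.

## Appendix: Derivation of the two inequalities

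By the Suzuki–Trotter formula [16], the ground-state correlations of $\sigma^x$ in imaginary time are limits of correlations of finite classical Ising ferromagnets in non-negative fields. For these we use three standard facts.

- **Ginibre's inequality [17].** For two independent copies $s,s'$ and any choice of sites and signs, $\langle\prod_i(s_i\pm s_i')\rangle\ge0$.
- **The GHS inequality [18].** All second derivatives of a magnetization with respect to non-negative fields are non-positive.
- **Random-cluster monotonicity [19].** A magnetization equals the probability of a connection to the ghost vertex, and wiring boundary vertices together increases the measure stochastically.

*Proof of (2.4).* Write $\sigma=\sigma_i^x$, $h=h_i$, $m=\langle\sigma\rangle$ and $G(\tau)=\langle\sigma(\tau)\sigma\rangle$. Expanding $\langle(s_0-s_0')(s_1-s_1')(s_2+s_2')\rangle\ge0$ gives

$$
\langle s_0s_1s_2\rangle-\langle s_0\rangle\langle s_1s_2\rangle\ge\langle s_1\rangle\langle s_0s_2\rangle-\langle s_2\rangle\langle s_0s_1\rangle. \tag{A1}
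$$

Take for $s_0,s_1,s_2$ the spin $i$ at the times $0$, $\tau+\epsilon$ and $\tau>0$. Since $H-\sigma H\sigma=-2h\sigma_i^z$, we have

$$
\sigma(\tau+\epsilon)\sigma(\tau)=1-2\epsilon h\,\sigma_i^z(\tau)+O(\epsilon^2).
$$

To first order in $\epsilon$, (A1) becomes $-2h\langle\sigma_i^z(\tau);\sigma\rangle\ge-mG'(\tau)$, where the semicolon denotes the connected correlation.

First-order perturbation theory gives $\partial m/\partial h=2\int_0^\infty\langle\sigma^z_i(\tau);\sigma\rangle\,d\tau$. Also $G(0)=1$ and $G(\infty)=m^2$. Integrating over $\tau$,

$$
-h\,\frac{\partial m}{\partial h}\ge m(1-m^2). \tag{A2}
$$

This says that $(m^{-2}-1)/h^2$ is non-decreasing in $h$, so it is bounded by its limit as $h\to\infty$.

To find this limit, note that $\langle[H,\sigma_i^y]\rangle=0$ gives

$$
hm=\Big\langle\sigma_i^z\Big(b_i+\sum_jJ_{ij}\sigma_j^x\Big)\Big\rangle.
$$

As $h\to\infty$, the ground state tends to the product of $|\sigma_i^z=1\rangle$ and the ground state of the remaining spins. Hence $hm\to b_i+\sum_jJ_{ij}m_j^{(i)}$, and (2.4) follows.

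*Proof of (2.6).* We work in the classical model, with $k\le l<L$. Let $\mathcal A$ be the part belonging to the cells $k,\dots,l$, and $\mathcal B$ the part belonging to $l+1,\dots,L$ together with the ghost. Let $V=\{v_1,\dots,v_p\}$ be the vertices of cell $l+1$, and fix a vertex $i$ of cell $k$.

For $S\subset V$, let $F(S)$ be the magnetization of $i$ in $\mathcal A$ when the spins of $S$ are fixed to $+1$ and the rest of $\mathcal B$ is deleted. Then $F(\emptyset)=0$ and $F$ is increasing. By the GHS inequality, $F(S\cup\{v\})-F(S)$ decreases as $S$ grows. Put

$$
\Delta_j=F(\{v_1,\dots,v_j\})-F(\{v_1,\dots,v_{j-1}\})\ge0.
$$

Adding the elements of $S$ in order gives

$$
F(S)\ge\sum_{j:\,v_j\in S}\Delta_j,\qquad \sum_{j=1}^p\Delta_j=F(V). \tag{A3}
$$

Now condition the random-cluster measure of the whole system on the bonds inside $\mathcal B$. Let $S$ be the set of vertices of $V$ that these bonds connect to the ghost. By monotonicity, the conditional probability that $i$ is connected to the ghost is at least $F(S)$.

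The law of the bonds in $\mathcal B$ dominates that of $\mathcal B$ in isolation. So each $v_j$ belongs to $S$ with probability at least $\langle s_{v_j}\rangle_{\mathcal B}$. With (A3) this gives

$$
\langle s_i\rangle\ge F(V)\,\min_j\langle s_{v_j}\rangle_{\mathcal B}.
$$

In the quantum limit this reads $m_i(k,L)\ge m_i(k,l)\,Z(l+1,L)^{-1/2}$, which is (2.6).
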